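\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,esint,hyperref}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\M}{\mathbb M}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hq}{\mathcal H^q}
\newcommand{\D}{\mathcal D}
\newcommand{\En}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sS}{\mathsf S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Lipschitz maps on submanifolds of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

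\begin{document}

\begin{abstract}
We determine the intrinsic $C^1$ submanifolds of Carnot groups on which Lipschitz maps are tangentially Pansu differentiable almost everywhere: they are those whose tangent group is almost everywhere generated by its first layer. The ambient group, the codimension and the target group are arbitrary, and the tangent group need not have a complement. Near the points where the condition holds we also prove Ahlfors regularity and a Poincar\'e inequality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Pansu's theorem~\cite{Pansu} gives no information on a Lipschitz map along a prescribed submanifold of a Carnot group, since the submanifold is a null set. Julia, Nicolussi Golo and Vittone~\cite{JNGV} proved the missing statement in the Heisenberg groups: an $\R^\ell$-valued Lipschitz function on an intrinsic $C^1$ submanifold of $\HH^n$ of codimension $m<n$ is tangentially differentiable almost everywhere. They also gave a counterexample with $m=n=1$. Their proof tests currents against Rumin forms of degree larger than $n$, which ties it to that range. De Philippis, Marchese, Merlo, Pinamonti and Rindler~\cite{DMMPR} proved, in every Carnot group, differentiability along the decomposability bundle of a measure. This is a second route to the theorem of~\cite{JNGV}, but for a general submanifold it leaves the problem of identifying the bundle.

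Here we find a necessary and sufficient condition, valid in all Carnot groups. Let $\G,\G'$ be Carnot groups of homogeneous dimensions $Q>Q'$, and put $q:=Q-Q'$. We call $S\subset\G$ a \emph{$C^1_H$ submanifold} if it is locally the zero set of a $\G'$-valued map $f$ whose Pansu differential $D_Hf$ is continuous and surjective. Its tangent group is $T_pS:=\ker D_Hf(p)$. Unlike~\cite{JNGV,JNGVarea}, we do not ask $T_pS$ to have a complementary subgroup, so $S$ need not be an intrinsic graph. We write $\Lambda_{p,r}(x):=\delta_{1/r}(p^{-1}x)$.

\begin{definition}[Tangential differentiability]\label{def:diff}
A map $u$ from $S$ to a graded group $\M$ is \emph{tangentially Pansu differentiable} at $p\in S$ if there is a homogeneous morphism $L=D^Su(p):T_pS\to\M$ such that
\[
\Lambda_{u(p),r_i}(u(x_i))\to L(w)\qquad\text{whenever }x_i\in S,\ r_i\to0,\ \Lambda_{p,r_i}(x_i)\to w.
\]
\end{definition}

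If $\M=\R^\ell$, then $L$ extends to $\G$ and the condition reads $u(x)-u(p)-L(p^{-1}x)=o(d(p,x))$ on $S$, as in~\cite{JNGV}. A homogeneous subgroup is \emph{stratified} if it is generated by its first layer. We set
\[
S^*:=\{p\in S:T_pS\text{ is stratified}\}.
\]

\begin{thm}[Pansu--Rademacher]\label{thmA}
Let $S$ be a $C^1_H$ submanifold of a Carnot group. Then $S^*$ is open in $S$, the Hausdorff measure $\Hq$ is locally $q$-Ahlfors regular on $S^*$, and every Lipschitz map from $S$ to a graded group is tangentially Pansu differentiable at $\Hq$-a.e.\ point of $S^*$.
\end{thm}

\begin{remark}
Let $\G=\HH^n$ and $\G'=\R^m$. Then $T_pS$ is stratified exactly when its first layer, of dimension $2n-m$, is not isotropic. This always holds for $m<n$, and we recover the theorem of~\cite{JNGV}. It holds for an open dense set of tangent groups when $n\le m\le 2n-2$, and never for larger $m$. For $m>n$ the tangent group has no complement, and already the assertion about $\Hq$ needs the hypothesis: for $m=2n$, Kozhevnikov~\cite{Ko} constructed arcs of level sets with zero or infinite $\Hq$ measure.
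\end{remark}

The proof only uses that, near $p\in S^*$, the set $S$ is close at every scale to cosets of one stratified subgroup; see Theorem~\ref{thm:flat}. It therefore also shows that, in any Carnot group, intrinsic Lipschitz graphs with small constant over a stratified subgroup have tangent subgroups almost everywhere (Corollary~\ref{cor:graphs}). Rademacher theorems for intrinsic graphs, with no smallness assumption, are known for hypersurfaces in some classes of groups~\cite{FMS}, in Heisenberg groups~\cite{Vi} and for normal targets~\cite{AM}. They can fail over non-stratified subgroups~\cite{JNGVnowhere}.

We approximate $S$ by smooth surfaces $\Sigma_k$, each obtained by averaging the next, finer one. By Stokes' theorem, the slopes of the $\Sigma_k$ form a martingale up to errors that are quadratic in an excess. When the tangent group is stratified, the excess is in turn controlled by the increments of this martingale. As the slopes are small, the two facts combine into a square function estimate.

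Approximation by smooth surfaces goes back to Reifenberg; see~\cite{DT}, where square summability is a hypothesis. Our estimate is of Dorronsoro type~\cite{Do,FO}. Chousionis, Li and Young proved such an estimate for hypersurfaces of $\HH^n$, $n\ge2$, and disproved it in $\HH^1$~\cite{CLY,CLY2}. The idea of controlling the measure of a non-split level set by a sum of squares appears in the work of Antonelli and Young~\cite{AY}, for almost every fiber of a map $\HH^n\to\R^{2n}$.

Two further results complete the picture. The first shows that nothing survives outside $S^*$, on any submanifold.

\begin{thm}[Converse]\label{thmB}
For every $C^1_H$ submanifold $S\subset\G$ there is a Lipschitz map $S\to\R^\ell$, with $\ell=\ell(\G)$, that is tangentially Pansu differentiable at no point of $S\setminus S^*$. Hence all Lipschitz maps on $S$ are tangentially Pansu differentiable $\Hq$-a.e.\ if and only if $\Hq(S\setminus S^*)=0$.
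\end{thm}

The second shows that on $S^*$ the differential controls the function. Averages are taken with respect to $\Hq$ on $S$, and $u_{x,r}$ is the average of $u$ on $B(x,r)$.

\begin{thm}[Poincar\'e]\label{thmC}
Let $\gamma>1$ and $p\in S^*$. There are a neighborhood $O$ of $p$ and a constant $C$ such that
\[
\fint_{B(x,r)}|u-u_{x,r}|\le Cr\Big(\fint_{B(x,Cr)}|D^Su|^\gamma\Big)^{1/\gamma}
\]
for every Lipschitz $u:S\to\R$, whenever $x\in S$ and $B(x,Cr)\subset O$.
\end{thm}

We do not know whether one can take $\gamma=1$.

Section~\ref{sec:prelim} fixes the notation and introduces flat sets. Section~\ref{sec:approx} constructs the surfaces $\Sigma_k$ and compares consecutive ones. The three theorems are proved, in order, in Sections~\ref{sec:A}, \ref{sec:B} and~\ref{sec:C}.

\section{Preliminaries}\label{sec:prelim}

A \emph{graded group} $\G$ is identified, through the exponential map, with its Lie algebra $V_1\oplus\dots\oplus V_s$, where $[V_i,V_j]\subset V_{i+j}$. The dilation $\delta_r$ is multiplication by $r^j$ on $V_j$, and $L_z$ is left translation by $z$. We fix a left-invariant homogeneous distance $d$, with open balls $B(x,r)$ and $\|x\|:=d(0,x)$, and a Euclidean norm $|\cdot|$ making the layers orthogonal. On bounded sets,
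\[
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/s}.
\]
The left- and right-invariant vector fields $Z^L,Z^R$ generated by $Z$ are both of the form
\begin{equation}\label{eq:fields}
z\mapsto Z+\sum_{i\ge1}c_i(\operatorname{ad}z)^iZ,\qquad c_i\in\R.
\end{equation}
Limits of sets are Kuratowski limits. Let $W=\bigoplus W_j$ be a homogeneous subgroup, of topological dimension $\kappa$ and homogeneous dimension $q$.

\begin{definition}
A relatively closed subset $S$ of an open set $O\subset\G$ is \emph{$\eta$-flat along $W$ in $O$} if the following holds whenever $x\in S$ and $B(x,2r)\subset O$: each point of $S\cap B(x,r)$ is within distance $\eta r$ of $xW$, and each point of $xW\cap B(x,r)$ is within distance $\eta r$ of $S$.
\end{definition}

The flatness of level sets is due to Kozhevnikov~\cite{Ko}. We include the short proof.

\begin{lemma}\label{lem:flat}
Let $K$ be a compact subset of a $C^1_H$ submanifold $S$ and let $\eta>0$. There is $\varrho>0$ such that, for all $p\in K$, the set $S\cap B(p,\varrho)$ is $\eta$-flat along $T_pS$ in $B(p,\varrho)$. In particular $\Lambda_{p,r}S\to T_pS$ as $r\to0$.
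\end{lemma}

\begin{proof}
We may assume that one map $f$ defines $S$ near $K$. Put $L:=D_Hf(p)$. Maps of class $C^1_H$ are strictly differentiable~\cite[\S2.3]{JNGVarea}: given $\epsilon>0$, for small $\varrho$ we have
\[
d\big(f(x)^{-1}f(y),L(x^{-1}y)\big)\le\epsilon\, d(x,y)\qquad\text{for }x,y\in B(p,\varrho).
\]
By compactness and continuity of $D_Hf$, one $\varrho$ works for all $p\in K$, and $L$ has a layer-preserving linear right inverse $J$ with $\|Jz\|\le C\|z\|$.

If $x,y\in S$, the point $y\,J(L(x^{-1}y))^{-1}$ lies in $xT_pS$, within $C\epsilon d(x,y)$ of $y$. If $y_0\in xT_pS\cap B(x,r)$, then $\|f(y_0)\|\le\epsilon r$, and the points $y_{i+1}:=y_iJ(f(y_i)^{-1})$ satisfy $\|f(y_{i+1})\|\le C\epsilon\|f(y_i)\|$. They converge to a point of $S$ within $2C\epsilon r$ of $y_0$.
\end{proof}

Let $N=\bigoplus N_j$ be the orthogonal complement of $W$; it need not be a subgroup. We write points as $w+v$, with linear projections $\pi_W,\pi_N$. The \emph{graph} of $\varphi:W\to N$ is $\{w+\varphi(w)\}$. A linear map $N\to N$ is \emph{raising} if it sends each $N_i$ into $\bigoplus_{j>i}N_j$, and \emph{unipotent} if it is the identity plus a raising map.

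Let $\Sigma$ be a smooth $\kappa$-dimensional submanifold whose tangent plane at $x$, left translated to $0$, is the graph of a linear map $\sB(x):W\to N$. We call $\sB$ the \emph{tilt} of $\Sigma$. The \emph{slope} $\sA$ is the layer-preserving part of $\sB$, made of the blocks $W_j\to N_j$. The surface $\Lambda_{p,r}\Sigma$ has the same slope, and has tilt $\sB^r:=\delta_{1/r}\sB\delta_r$.

For the graph of a function $\varphi$ that is small in $C^1$, the tilt and $D\varphi$ determine each other smoothly through
\begin{equation}\label{eq:G}
D\varphi=\mathcal G(w,\varphi,\sB),\quad \mathcal G(w,v,\sB):=\pi_NdL_{w+v}(I+\sB)\big(\pi_WdL_{w+v}(I+\sB)\big)^{-1}.
\end{equation}
By~\eqref{eq:fields}, $\mathcal G(w,0,0)=0$, and $v\mapsto(\partial_v\mathcal G(w,0,0)v)Y$ is raising for each $Y\in W$.

Let $\omega$ be the left-invariant $\kappa$-form that equals $\pi_W^*dw$ at $0$. It orients $\Sigma$ and restricts to a measure $\mu_\Sigma$. A left-invariant form $\theta$ has \emph{weight $q$} if $\delta_r^*\theta=r^q\theta$. This is the case for $\omega$, and for $\nu\wedge\iota_X\omega$ when $X\in W_j$ and $\nu\in N_j^*$. The latter form restricts to $\nu(\sA X)\mu_\Sigma$. Thus $\mu_\Sigma$ and the entries of $\sA\mu_\Sigma$ are restrictions of left-invariant forms of weight $q$.

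\section{Smooth approximation of flat sets}\label{sec:approx}

From here to the end of the proof of Proposition~\ref{prop:square}, $W$ is stratified, $0\in S$, and $S$ is $\eta$-flat along $W$ in $B(0,10)$. We use the scales $r_k:=r_0\lambda^k$, and we choose $r_0$, $\lambda$, $\eta$ small in this order. Each construction at scale $r_k$ involves only points within a fixed multiple of $r_k$. We fix $r_0$ so that these distances add up to less than $1/10$; the boundaries of the domains below then play no role. Constants $C$, and those implicit in $O(\cdot)$, depend only on $(\G,d,W)$. It is essential that they do not depend on $\lambda$; those that do are written $C_\lambda$.

Let $\D_k$ be a maximal $r_k$-separated subset of $S\cap B(0,7)$. Choose smooth functions $\psi_x\ge0$, $x\in\D_k$, supported in $B(x,6r_k)$, with $\psi_x\ge C^{-1}$ on $B(x,5r_k)$ and $\sum_x\psi_x=1$ within distance $2r_k$ of $S$. We take them with uniformly bounded derivatives of each order in the charts $\Lambda_{x,r_k}$.

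By flatness, for $x\in S$ and fixed $t\ge1$, the ball $B(x,tr_k)$ contains between $C^{-1}\lambda^{-q}$ and $C\lambda^{-q}$ points of $\D_{k+1}$. Iterating,
\begin{equation}\label{eq:count}
r_k^{q+1}\,\#(\D_k\cap B(0,3))\le C(C\lambda)^k\le C2^{-k}.
\end{equation}

Fix an open cube $U\subset W$ centered at $0$ and containing $\pi_W(B(0,10))$, and an even function $0\le\rho\in C_c^\infty(U)$ of integral $1$. Fix $\vartheta\in C_c^\infty(N)$ with $\vartheta=1$ on $\{|v|\le1\}$, and $R\ge20$ such that $\overline U+\operatorname{spt}\vartheta\subset B(0,R/2-1)$. We average by means of the $N$-valued $\kappa$-form
\[
\Omega:=\rho(w)\vartheta(v)\,v\,dw.
\]
Let $\Sigma$ be the graph of $\varphi$, with $|\varphi|<1$, and let $F(y):=\int_\Sigma L_{y^{-1}}^*\Omega$. Cartan's formula gives $dF_0(Z)=-\int_\Sigma\iota_{Z^R}d\Omega$, so that
\begin{equation}\label{eq:dF}
F(0)=\int_U\rho\varphi\,dw,\qquad dF_0(Z)=-\int_U\rho\,(\pi_N-D\varphi\,\pi_W)Z^R(w+\varphi(w))\,dw.
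\end{equation}

\begin{lemma}\label{lem:surfaces}
There are smooth $\kappa$-dimensional submanifolds $\Sigma_k$, $k\ge0$, closed in $B(0,5)$, with the following properties in $B(0,4)$.
\begin{enumerate}
\item[(i)] Each of $\Sigma_k$ and $S$ lies in the $r_k$-neighborhood of the other.
\item[(ii)] Let $t,T\ge1$ and let $\eta$ be small in terms of $t,T$. If $x\in S$, $r_k\le r\le Tr_k$ and $B(x,2tr)\subset B(0,4)$, then $\Lambda_{x,r}\Sigma_k$ coincides in $B(0,t)$ with a graph of $C^3$ norm at most $C_{t,T}\eta$.
\item[(iii)] The map $F_k(y):=\int_{\Sigma_{k+1}}\Lambda_{y,r_k}^*\Omega$ vanishes on $\Sigma_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau$ be a small constant and $K$ a large one. Call $\Sigma$ \emph{$k$-admissible} if it lies in the $\tau r_k$-neighborhood $O_k$ of $S$ and, for all $x\in S$, the set $\Lambda_{x,r_k}\Sigma$ coincides in $B(0,2)$ with a graph of $C^3$ norm at most $K\eta$.

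Admissibility clearly gives (i). To see that it gives (ii), work in the chart $\Lambda_{x,r}$ and put $\varrho:=r_k/r$. In a bounded region, every $x'\in S$ is within $O(\eta)$ of some $w\in W$, and conversely. For such a pair, $\Lambda_{x',\varrho}$ is $C_{t,T}\eta$-close in $C^4$ to $\Lambda_{w,\varrho}$, which preserves $W$. Hence $\Sigma$ is a graph of the required size in each ball $B(w,\varrho)$, $w\in W$, and these balls cover $\Sigma$. All points of $\Sigma$ over a given $w$ then lie in $B(w,\varrho)$, so the pieces form the graph of one function $\varphi$. If $\varrho=\lambda$, the points of $\Sigma$ have the form $x'\delta_\lambda(w+v)$ with $|\delta_\lambda v|\le\lambda K\eta$, whence
\begin{equation}\label{eq:sup}
\sup|\varphi|\le C_t(1+\lambda K)\eta.
\end{equation}

We use the implicit function theorem in the following form. Let $F^0:B(0,3)\to N$ be bounded in $C^4$ and vanish on $W$, with $\pm\partial_vF^0$ unipotent along $W$. If $\tau$ and $\|F-F^0\|_{C^4}$ are small, the zeros of $F$ within distance $2\tau$ of $W$ form, in $B(0,2)$, a graph of $C^3$ norm at most $C\|F-F^0\|_{C^4}$.

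Fix $n$, and let $\Sigma_n$ be the zero set in $O_n$ of $\sum_{x\in\D_n}\psi_x\,\pi_N\Lambda_{x,r_n}$. In a chart at scale $r_n$, moving each center $x$ to a nearest point of $W$ changes this map by $O(\eta)$ and produces a map $F^0$ as above. So $\Sigma_n$ is $n$-admissible.

Given a $(k+1)$-admissible $\Sigma_{k+1}$, let $\Sigma_k:=O_k\cap\{F_k=0\}$. In a chart $\Lambda_{x,r_k}$, the surface $\Sigma_{k+1}$ is a graph with $|D\varphi|\le1$ that satisfies~\eqref{eq:sup}. The map $F^0(y):=\int_WL_{y^{-1}}^*\Omega$ is invariant under left translations by $W$, and by~\eqref{eq:dF} it has the properties above. Stokes' theorem on the linear homotopy from $W$ to the graph gives $\|F_k-F^0\|_{C^4}\le C\sup|\varphi|$. So $\Sigma_k$ is a graph of $C^3$ norm at most $C(1+\lambda K)\eta$, and it is $k$-admissible if $K\ge2C$ and $\lambda\le1/K$.

Finally let $n\to\infty$. Along a diagonal subsequence every $\Sigma_k$ converges in $C^2$. The limits satisfy the same recursion, hence they are smooth and admissible.
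\end{proof}

We write $\sB_k,\sA_k,\mu_k$ for the tilt, slope and measure of $\Sigma_k$. By (ii) there is $\eps=C_\lambda\eta$ such that, for $p\in S$, both $\Lambda_{p,r_k}\Sigma_k$ and $\Lambda_{p,r_k}\Sigma_{k+1}$ are graphs of $C^3$ norm at most $\eps$ in $B(0,2R)$. The same holds for $p\in\Sigma_k$, since in a nearby chart $p$ is at Euclidean distance $O(\eta)$ from $W$. For $x\in\D_k\cap B(0,3)$ define
\begin{align*}
a_x&:=\frac{\int\psi_x\sA_{k+1}\,d\mu_{k+1}}{\int\psi_x\,d\mu_{k+1}},\qquad
E_x:=\sup_{\Sigma_{k+1}\cap B(x,Rr_k)}|\sB_{k+1}^{r_k}-a_x|,\\
\alpha_x&:=r_k^{-q}\sup_\chi\Big|\int\chi\,(\sA_{k+1}-a_x)\,d\mu_{k+1}\Big|\\
&\qquad+r_k^{-q}\int_{B(x,Rr_k)}\big|(\sB^{r_k}_{k+1}-\sA_{k+1})|_{W_1}\big|\,d\mu_{k+1},\\
\beta_x&:=\alpha_x+\eps^{1/3}E_x.
\end{align*}
Here $\chi$ ranges over the functions supported in $B(x,Rr_k)$ with $|\chi|\le1$ and $\Lip\chi\le1/r_k$. The sets $\D_k$ are regarded as disjoint index sets. For small $\eta$,
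\begin{equation}\label{eq:trivial}
\eps E_x\le\beta_x\le CE_x\le C\eps,\qquad E_x^2\le\lambda\beta_x,\qquad\eps E_x^2\le\lambda\beta_x^2.
\end{equation}

With $x$ fixed, we write $g\approx0$ for a function $g$ on $U$ if
\[
\Big|\int_U\chi g\,dw\Big|\le C\beta_x\|\chi\|_{C^m}\qquad\text{for all }\chi\in C_c^\infty(U),
\]
with $C$ and $m$ depending only on $(\G,d,W)$. This property is preserved by differentiation and by multiplication by fixed smooth functions. The next lemma is the only step towards Theorem~\ref{thm:flat} that uses the stratification of $W$.

\begin{lemma}\label{lem:local}
Let $x\in\D_k$ and $p\in\Sigma_k\cap B(x,Rr_k/2)$. Write $\Lambda_{p,r_k}\Sigma_{k+1}$ as the graph of $\varphi'$, and put $\xi(w):=\varphi'(w)-a_xw$. Then
\[
\|\xi\|_{C^1(U)}\le CE_x,\qquad\xi\approx0,\qquad|\sB_k^{r_k}(p)-a_x|\le C\beta_x.
\]
\end{lemma}

\begin{proof}
Normalize $p=0$ and $r_k=1$, and write $c,E,\beta$ for $a_x,E_x,\beta_x$. Let $\sB,\sA$ be the tilt and slope of $\Sigma_{k+1}$, seen as functions on $U$. Put $b:=\sB-c$, so that $|b|\le E$. Since $d\mu_{k+1}=(1+O(\eps))dw$, the definition of $\alpha_x$, applied to multiples of $\chi(w)\vartheta(v)$, gives
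\begin{equation}\label{eq:hyp}
\sA-c\approx0,\qquad b|_{W_1}\approx0.
\end{equation}

\emph{Step 1: the tilt of $\Sigma_{k+1}$.} For $X,Y\in W$ set
\[
\Psi_{\sB}(X,Y):=(\pi_N-\sB\pi_W)[X+\sB X,Y+\sB Y],
\]
where the bracket is that of the Lie algebra. The vector field $Z_X$ with components $X+\sB X$ in the left-invariant frame is tangent to $\Sigma_{k+1}$. So is the commutator of $Z_X$ and $Z_Y$, which means that
\[
\Psi_{\sB}(X,Y)+Z_X(bY)-Z_Y(bX)=0.
\]
In the coordinate $w$, the field $Z_X-X^L$ is $O(\eps)$ in $C^1$. An integration by parts and~\eqref{eq:trivial} give $Z_X(bY)\approx X^L(bY)$. Expanding $\Psi_{\sB}-\Psi_c$ up to an error $O(\eps E)$, we obtain
\begin{equation}\label{eq:MC}
b[X,Y]\approx\Psi_c(X,Y)+X^L(bY)-Y^L(bX)+\pi_N\big([X,bY]+[bX,Y]\big).
\end{equation}
Suppose that $b|_{W_{j-1}}\approx0$, and take $X\in W_1$, $Y\in W_{j-1}$. Then $b[X,Y]\approx\Psi_c(X,Y)$, which belongs to $N_j$. The $N_j$-component of $b[X,Y]$ is $\approx0$ by~\eqref{eq:hyp}, so $b[X,Y]\approx0$. Since $[W_1,W_{j-1}]=W_j$, induction yields $b\approx0$. Testing~\eqref{eq:MC} against $\rho$ now gives $|\Psi_c|\le C\beta$.

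Thus the graph $P$ of $c$ is closed under brackets up to $O(\beta)$. By~\eqref{eq:fields}, for bounded $z,Z\in P$,
\begin{equation}\label{eq:almost}
Z^L(z),\,Z^R(z)\in P+O(\beta),\qquad\text{and hence}\quad c=\mathcal G(w,cw,c)+O(\beta).
\end{equation}

\emph{Step 2: the position of $\Sigma_{k+1}$.} Subtracting~\eqref{eq:almost} from~\eqref{eq:G},
\begin{equation}\label{eq:Dxi}
D\xi=\partial_v\mathcal G(w,0,0)\,\xi+\partial_{\sB}\mathcal G(w,0,0)\,b+O(\beta+\eps|\xi|).
\end{equation}
Also $\int\rho\xi=0$, because $F_k(p)=0$ and $\rho$ is even. Let $\xi_i$ be the $N_i$-component of $\xi$. The first term on the right of~\eqref{eq:Dxi} is raising, so
\[
\sup|\xi_i|\le C\sup|D\xi_i|\le C\Big(E+\eps\sup|\xi|+\sum_{j<i}\sup|\xi_j|\Big).
\]
It follows that $\|\xi\|_{C^1}\le CE$, and the error in~\eqref{eq:Dxi} is $O(\beta)$.

If $\xi_j\approx0$ for all $j<i$, then~\eqref{eq:Dxi} gives $D\xi_i\approx0$. On the cube $U$, every test function can be written as $\chi=(\int\chi)\rho+\operatorname{div}\Xi$, with $\Xi$ compactly supported and $\|\Xi\|_{C^m}\le C\|\chi\|_{C^m}$. Hence $\xi_i\approx0$. By induction, $\xi\approx0$.

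\emph{Step 3: the tilt of $\Sigma_k$.} Apply~\eqref{eq:dF} to $\varphi'=c+\xi$ and a unit vector $Z\in P$. The integrand is $\rho$ times the sum of three terms:
\begin{itemize}
\item $(\pi_N-c\pi_W)Z^R(w+cw)$, which is $O(\beta)$ by~\eqref{eq:almost};
\item a linear expression in $\xi$ and $D\xi$ with uniformly smooth coefficients;
\item an error $O(\eps E)$.
\end{itemize}
Therefore $|(dF_k)_0(Z)|\le C\beta$. By~\eqref{eq:dF} again, $-(dF_k)_0|_N$ is unipotent up to $O(\eps)$, so it has a bounded inverse. As $(dF_k)_0$ vanishes on the graph of $\sB_k(0)$, we conclude that $|\sB_k(0)-c|\le C\beta$.
\end{proof}

Fix an order $m\ge1$ for which $\xi\approx0$ holds in Lemma~\ref{lem:local}. For smooth $\chi$ and $x\in\D_k$ put
\[
|\chi|_x:=\sup_{B(x,6r_k)}|\chi|,\qquad[\chi]_x:=\|d(\chi\circ\Lambda_{x,r_k}^{-1})\|_{C^m(B(0,6))}.
\]

\begin{lemma}\label{lem:stokes}
For every $\chi\in C_c^\infty(B(0,5/2))$,
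\begin{multline*}
\Big|\int\chi\,d\mu_{k+1}-\int\chi\,d\mu_k\Big|+\Big|\int\chi\sA_{k+1}\,d\mu_{k+1}-\int\chi\sA_k\,d\mu_k\Big|\\
\le Cr_k^q\sum_{x\in\D_k}\big([\chi]_x\beta_x+|\chi|_xE_x^2\big).
\end{multline*}
\end{lemma}

\begin{proof}
Normalize $r_k=1$. For $p\in\Sigma_k$ there is a unique $h(p)\in N$ of size $O(\eps)$ with $p\,h(p)\in\Sigma_{k+1}$. In each chart the map $p\mapsto p\,h(p)$ is $C^1$-close to the identity of $W$, so it is an orientation-preserving diffeomorphism between the two surfaces in the region we use. Let $\Pi(t,p):=p\,(th(p))$, and let $\theta$ be one of the forms of weight $q$ from Section~\ref{sec:prelim}. By Stokes' theorem,
\begin{equation}\label{eq:homotopy}
\int_{\Sigma_{k+1}}\chi\theta-\int_{\Sigma_k}\chi\theta=\sum_{x\in\D_k}\int_{[0,1]\times\Sigma_k}\Pi^*\big(\psi_x\,d\chi\wedge\theta+\psi_x\chi\,d\theta\big).
\end{equation}

Fix $x$, and translate a point of $\Sigma_k\cap B(x,1)$ to $0$. Keep the notation of the previous proof, and parametrize $\Sigma_k$ by $\Phi(w)=w+\varphi(w)$, where $\varphi(0)=0$. By Lemma~\ref{lem:local}, its tilt is $c+O(\beta)$ on $U$. From~\eqref{eq:G}, \eqref{eq:almost} and Gronwall's lemma along rays we get $\|\varphi-c\|_{C^1(U)}\le C\beta$. Therefore
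\[
\varphi'-\varphi\approx0,\qquad\|\varphi'-\varphi\|_{C^1(U)}\le CE.
\]
Let $\Theta(w,v):=\pi_N(\Phi(w)v)-\varphi(\pi_W(\Phi(w)v))$. Then $\Theta(w,0)=0$, and $\partial_v\Theta=\Gamma(w)+O(\eps)$ for $|v|\le C\eps$, where $\Gamma(w):=\pi_NdL_w|_N$ is unipotent. The function $h=h(w)$ solves
\[
\Theta(w,h)=(\varphi'-\varphi)\big(\pi_W(\Phi(w)h)\big).
\]
This equation and its derivative show that, on $W\cap B(0,9)$,
\begin{equation}\label{eq:h}
|h|+|Dh|\le CE,\qquad h=\Gamma^{-1}(\varphi'-\varphi)+O(\eps E).
\end{equation}

The map $\Pi(t,\Phi(\cdot))$ is $O(\eps)$-close in $C^1$ to the inclusion of $W$, and $\partial_t\Pi=dL_\Pi h$. So the first term of the summand in~\eqref{eq:homotopy} equals $\int_U\Xi\cdot h\,dw+O(\eps E[\chi]_x)$, where $\Xi$ is supported in $B(0,7)$ and $\|\Xi\|_{C^m}\le C[\chi]_x$. By~\eqref{eq:h} this is $O(\beta[\chi]_x)$.

For the second term, let $\mathbf e$ be a unit $\kappa$-vector spanning $P$. As $c$ preserves the layers, $\delta_r(v\wedge\mathbf e)=r^{q+j}\,v\wedge\mathbf e$ for $v\in V_j$. But $d\theta$ has weight $q$, so $d\theta(v\wedge\mathbf e)=0$ for all $v$. By~\eqref{eq:h}, the surfaces $\Pi(t,\Sigma_k)$ have tilt $c+O(E)$. Hence $|\Pi^*d\theta|\le C|h|E\le CE^2$.
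\end{proof}

\section{Proof of Theorem~\ref{thmA}}\label{sec:A}

Fix $\zeta\in C_c^\infty(B(0,2))$ with $0\le\zeta\le1$ and $\zeta=1$ on $B(0,1)$. For a family $(g_x)_{x\in\D_k}$ write
\[
\sS_k(g):=r_k^q\sum_{x\in\D_k}\zeta(x)g_x.
\]

\begin{proposition}\label{prop:square}
If $\lambda$ and then $\eta$ are small enough, then
\[
\sum_{k\ge0}\sS_k(E^2)\le C_\lambda\eta^2,\qquad\sS_n(1)\le C,\qquad C^{-1}\le\int\zeta\,d\mu_n\le C\quad\text{for all }n.
\]
\end{proposition}

\begin{proof}
In this proof $x,x'$ range over $\D_k$ and $y$ over $\D_{k+1}$. Set
\begin{gather*}
m_{xy}:=\int\psi_x\psi_y\,d\mu_{k+2},\qquad\sigma_x^2:=r_k^{-q}\sum_ym_{xy}|a_y-a_x|^2,\\
\hat\sigma_x^2:=\sum_{x'\in B(x,2Rr_k)}\sigma_{x'}^2,\qquad\hat\beta_x^2:=\lambda^q\sum_{y\in B(x,2Rr_k)}\beta_y^2,
\end{gather*}
with the Hilbert--Schmidt norm on linear maps.

If $y\in B(x,4r_k)$, then $m_{xy}\ge C^{-1}r_{k+1}^q$. When $d(x,x')\le3r_k$, averaging over $y\in B(x,r_k)$ therefore gives $|a_x-a_{x'}|\le C(\sigma_x+\sigma_{x'})$. When $d(x,x')\le(R+3)r_k$, the two points are joined in $\D_k\cap B(x,2Rr_k)$ by at most $C$ steps of length at most $3r_k$; to find them, use flatness and follow a path $t\mapsto x\delta_tw$ with $w\in W$. For such $x'$ we obtain
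\begin{equation}\label{eq:chain}
|a_{x'}-a_x|\le C\hat\sigma_x,\qquad\text{and thus}\quad\lambda^q\sum_{y\in B(x,(R+2)r_k)}|a_y-a_x|^2\le C\hat\sigma_x^2.
\end{equation}

\emph{Step 1: passing to the next scale.} Let $g=(g_0,g_1)$ be smooth and supported in $B(0,5/2)$, with $g_0$ scalar and $g_1$ matrix-valued. We claim that
\begin{multline}\label{eq:next}
\Big|\int(g_0+g_1\cdot\sA_{k+1})\,d\mu_{k+1}-\sum_y\int\psi_y(g_0+g_1\cdot a_y)\,d\mu_{k+2}\Big|\\
\le Cr_{k+1}^q\sum_y\big([g]_y\beta_y+|g|_yE_y^2\big).
\end{multline}
Lemma~\ref{lem:stokes} allows us to replace $k+1$ by $k+2$ in the first integral. By the definition of $a_y$, the difference then becomes
\[
\sum_y\int\psi_y\,(g_1-g_1(y))\cdot(\sA_{k+2}-a_y)\,d\mu_{k+2},
\]
and each term is at most $Cr_{k+1}^q[g]_y\alpha_y$ in absolute value.

\emph{Step 2: the variance controls the excess.} We prove that
\begin{equation}\label{eq:excess}
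E_x\le C_\lambda(\hat\sigma_x+\hat\beta_x),\qquad\beta_x\le C\hat\sigma_x+C\lambda\hat\beta_x.
\end{equation}
The balls $B(y,2r_{k+1})$ cover $\Sigma_{k+1}$, and on each of them Lemma~\ref{lem:local} gives
\begin{equation}\label{eq:fine}
|\sB_{k+1}^{r_{k+1}}-a_y|\le C\beta_y.
\end{equation}
With~\eqref{eq:chain}, this yields the first inequality. In particular $\eps^{1/3}E_x\le\lambda(\hat\sigma_x+\hat\beta_x)$ for small $\eta$.

Passing from $\sB^{r_{k+1}}$ to $\sB^{r_k}$ multiplies the block $W_1\to N_i$ by $\lambda^{i-1}$. By~\eqref{eq:fine}, the second term of $\alpha_x$ is therefore at most $C\lambda\hat\beta_x$.

For the first term, let $\chi$ be a competitor and let $\tilde\chi$ be its group mollification at scale $r_{k+1}$. Then $|\chi-\tilde\chi|\le C\lambda$ and $[\tilde\chi]_y\le C\lambda$. By~\eqref{eq:fine} and~\eqref{eq:chain}, replacing $\chi$ by $\tilde\chi$ costs at most $C\lambda(\hat\sigma_x+\hat\beta_x)$. By~\eqref{eq:next}, applied entry by entry, and by~\eqref{eq:trivial} and~\eqref{eq:chain},
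\[
r_k^{-q}\Big|\int\tilde\chi(\sA_{k+1}-a_x)\,d\mu_{k+1}\Big|\le C\lambda^q\!\!\sum_{y\in B(x,(R+2)r_k)}\!\!\big(|a_y-a_x|+\lambda\beta_y\big)\le C\hat\sigma_x+C\lambda\hat\beta_x.
\]
This proves~\eqref{eq:excess}.

\emph{Step 3: the energy controls the variance.} Define
\[
\En_k:=\sum_x\zeta(x)|a_x|^2\int\psi_x\,d\mu_{k+1}.
\]
We apply~\eqref{eq:next} to $g_0:=-\sum_x\zeta(x)|a_x|^2\psi_x$ and $g_1:=2\sum_x\zeta(x)a_x\psi_x$. The first integral is exactly $\En_k$, and the sum subtracted from it is
\[
\sum_{x,y}\zeta(x)m_{xy}\big(2a_x\cdot a_y-|a_x|^2\big)=\sum_{x,y}\zeta(x)m_{xy}|a_y|^2-\sS_k(\sigma^2).
\]
The quantities $|a|,\sigma,\beta,E$ are all $O(\eps)$. By~\eqref{eq:count}, moving the argument of $\zeta$ by $Cr_k$ in a sum that is quadratic in them costs $O(\eps^22^{-k})$; we use this freely. In particular, the last double sum is $\En_{k+1}+O(\eps^22^{-k})$.

If $d(x,y)\le r_k$, then~\eqref{eq:chain}, the identity $\sum\psi_{x'}=1$ and the bound $[\psi_{x'}]_y\le C\lambda$ give
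\[
[g]_y\le C\lambda\big(\zeta(x)\hat\sigma_x+\eps r_k\big),\qquad|g|_y\le C\eps\big(\zeta(x)+r_k\big).
\]
Using $\eps E_y^2\le\lambda\beta_y^2$, we arrive at
\begin{equation}\label{eq:energy}
\sS_k(\sigma^2)\le\En_{k+1}-\En_k+C\lambda\big(\sS_k(\sigma^2)+\sS_{k+1}(\beta^2)\big)+C\eps^22^{-k}.
\end{equation}

\emph{Step 4: summation.} Put $X_k:=\sS_k(\sigma^2+\beta^2)$. By~\eqref{eq:excess},
\[
X_k\le C\sS_k(\sigma^2)+C\lambda^2X_{k+1}+C\eps^22^{-k}.
\]
We now fix $\lambda$ so small that this and~\eqref{eq:energy} imply
\[
X_k\le C'(\En_{k+1}-\En_k)+\tfrac12X_{k+1}+C\eps^22^{-k},
\]
with one constant $C'$ for all $k$. Since $\En_0\ge0$ and $\En_n+X_n\le C\eps^2\sS_n(1)$, summation gives $\sum_{k\le n}X_k\le C\eps^2(\sS_n(1)+1)$. By the first inequality in~\eqref{eq:excess},
\begin{equation}\label{eq:sumE}
\sum_{k<n}\sS_k(E^2)\le C_\lambda\eps^2(\sS_n(1)+1).
\end{equation}
Apply Lemma~\ref{lem:stokes} to $\zeta$, for which $[\zeta]_x\le Cr_k$. By~\eqref{eq:count} and~\eqref{eq:sumE},
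\[
\Big|\int\zeta\,d\mu_n-\int\zeta\,d\mu_0\Big|\le C\eps+C_\lambda\eps^2(\sS_n(1)+1).
\]
Moreover $C^{-1}\le\int\zeta\,d\mu_0\le C$ and $\sS_n(1)\le C\int\zeta\,d\mu_n+C$. For small $\eta$ we deduce $\sS_n(1)\le C$, and the last two displays give the remaining assertions.
\end{proof}

From now on $\lambda$ is fixed, and constants may depend on it.

\begin{theorem}\label{thm:flat}
Let $W$ be a stratified subgroup, of homogeneous dimension $q$, of a graded group $\G$. There are $\eta_0,C>0$ such that every set $S$ that is $\eta$-flat along $W$ in an open set $O$, with $\eta\le\eta_0$, has the following properties.
\begin{enumerate}
\item[(a)] $C^{-1}r^q\le\Hq(S\cap B(x,r))\le Cr^q$ whenever $x\in S$ and $B(x,20r)\subset O$.
\item[(b)] For $\Hq$-a.e.\ $p\in S$, the sets $\Lambda_{p,r}S$ converge as $r\to0$ to a homogeneous subgroup $T_pS$, which is the graph of a layer-preserving linear map $\sA(p):W\to N$.
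\end{enumerate}
\end{theorem}

\begin{proof}
Normalize $S$ as in Section~\ref{sec:approx}. By Lemma~\ref{lem:stokes} and Proposition~\ref{prop:square}, the measures $\mu_k$ and $\sA_k\mu_k$ converge weakly in $B(0,3/4)$. Their limits are a measure $\mu$ carried by $S$ and a measure $\sA\mu$ with $|\sA|\le C\eta$. For $\chi\in C_c^\infty(B(0,3/4))$ the same two results give
\begin{equation}\label{eq:tail}
\Big|\int\chi\sA\,d\mu-\int\chi\sA_k\,d\mu_k\Big|\le C_\chi(\eta r_k+\eta^2).
\end{equation}
For $p\in S\cap B(0,2/3)$ and $j\ge1$, Proposition~\ref{prop:square} also applies to $\Lambda_{p,\lambda^j}S$, with the surfaces $\Lambda_{p,\lambda^j}\Sigma_{k+j}$ and the rescaled nets. Hence, for $\varrho\le\lambda^2$ and $r_k\le\varrho$,
\begin{equation}\label{eq:AR}
C^{-1}\varrho^q\le\mu(B(p,\varrho))\le C\varrho^q,\qquad r_k^q\,\#(\D_k\cap B(p,\varrho))\le C\varrho^q.
\end{equation}
So $\mu$ is comparable to $\Hq$ on $S\cap B(0,2/3)$, and $\Hq(S\cap B(0,1/2))$ is comparable to $1$. By scaling, this is (a).

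To prove (b), consider
\[
G_k:=\sum_{j\ge k}\ \sum_{x\in\D_j\cap B(0,2/3)}E_x^2\,\mathbf 1_{B(x,r_j)}.
\]
These functions belong to $L^1(\mu)$ and decrease to $0$ almost everywhere. So $\mu$-a.e.\ $p\in B(0,1/2)$ is a Lebesgue point of $\sA$ and of every $G_k$, with $G_k(p)\to0$. Fix such a point. Let $\varrho_i\to0$ be any sequence for which $\Lambda_{p,\varrho_i}S$ converges, say to $S_\infty$. We must show that $S_\infty$ is the graph $P$ of $\sA(p)$ and that $P$ is a subgroup.

Fix $t\in(0,1)$ and choose $k_i$ with $\lambda t\varrho_i<r_{k_i}\le t\varrho_i$. For every $T\ge1$, the choice of $p$ gives
\begin{equation}\label{eq:vanish}
\varrho_i^{-q}\sum_{j\ge k_i}r_j^q\sum_{x\in\D_j\cap B(p,T\varrho_i)}E_x^2\le C\varrho_i^{-q}\int_{B(p,2T\varrho_i)}G_{k_i}\,d\mu\longrightarrow0.
\end{equation}
Let $\chi\in C_c^\infty(\G)$ and $\chi_i:=\chi\circ\Lambda_{p,\varrho_i}$, so that $[\chi_i]_x\le C_\chi r_j/\varrho_i$ for $x\in\D_j$, $j\ge k_i$. Sum Lemma~\ref{lem:stokes} over $j\ge k_i$, and use $\beta\le CE$, the Cauchy--Schwarz inequality, \eqref{eq:AR} and~\eqref{eq:vanish}. We obtain
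\[
\varrho_i^{-q}\int\chi_i(\sA_{k_i}-\sA(p))\,d\mu_{k_i}=\varrho_i^{-q}\int\chi_i(\sA-\sA(p))\,d\mu+o(1)\longrightarrow0.
\]

By Lemma~\ref{lem:surfaces}, a subsequence of $\Lambda_{p,\varrho_i}\Sigma_{k_i}$ converges locally in $C^2$ to a submanifold $\Sigma$, closed in $\G$, at Hausdorff distance at most $t$ from $S_\infty$. The last display shows that its slope is constantly $\sA(p)$. By Lemma~\ref{lem:local} and~\eqref{eq:vanish}, its tilt equals its slope. Thus the fields $Z^L$, $Z\in P$, span the tangent bundle of $\Sigma$. It follows that $P$ is a subalgebra and $\Sigma P=\Sigma$. Letting $t\to0$, we find $S_\infty P=S_\infty$; in particular $P\subset S_\infty$.

Suppose that $S_\infty$ contains a coset $zP\ne P$, and take $z$ of least norm $\varrho>0$ in that coset. By flatness and $|\sA(p)|\le C\eta$, there is $y\in P$ with $|\delta_{1/\varrho}z-y|\le C\eta$. Then $\|z\,\delta_\varrho y^{-1}\|\le C\eta^{1/s}\varrho<\varrho$, a contradiction.
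\end{proof}

Definition~\ref{def:diff} makes sense at every point where (b) holds.

\begin{proposition}\label{prop:maps}
Let $\G,W$ be as above and let $\M$ be a graded group. If $\eta$ is small enough, every Lipschitz map $u:S\to\M$ on a set that is $\eta$-flat along $W$ is tangentially Pansu differentiable $\Hq$-almost everywhere.
\end{proposition}

\begin{proof}
After composing with a dilation, we may assume $\Lip u\le\eta$. Give $\G\times\M$ the maximum of the two distances. The set $S_u:=\{(x,u(x)):x\in S\}$ is isometric to $S$, and it is $2\eta$-flat along $W\times\{0\}$. By Theorem~\ref{thm:flat}, for a.e.\ $p$ both $T_pS$ and the tangent subgroup $P$ of $S_u$ at $(p,u(p))$ exist.

All $(w,z)\in P$ satisfy $\|z\|\le\eta\|w\|$, so $P$ is the graph of a homogeneous morphism $L$. If $x_i\in S$, $r_i\to0$ and $\Lambda_{p,r_i}(x_i)\to w$, then $\Lambda_{u(p),r_i}(u(x_i))$ is bounded, and each of its limit points $z$ satisfies $(w,z)\in P$. Hence $L$ is defined on $T_pS$ and is the differential of $u$.
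\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The layers of $T_pS$ have constant dimensions and depend continuously on $p$. Being stratified means that certain bracket maps between them are onto, so $S^*$ is open. By Lemma~\ref{lem:flat}, each $p\in S^*$ has a neighborhood in which Theorem~\ref{thm:flat} and Proposition~\ref{prop:maps} apply with $W=T_pS$. Countably many of these neighborhoods cover $S^*$.
\end{proof}

\begin{corollary}\label{cor:graphs}
Let $W,V$ be complementary homogeneous subgroups of a Carnot group, with $W$ stratified. There is $\eta>0$ with the following property. Let $\phi:W\to V$ be continuous, let $\Gamma:=\{w\phi(w):w\in W\}$, and assume that $\|v\|\le\eta\|w\|$ whenever $w\in W$, $v\in V$ and $x,xwv\in\Gamma$. Then $\Gamma$ has a tangent subgroup at $\Hq$-a.e.\ point, and Lipschitz functions $\Gamma\to\R^\ell$ are tangentially Pansu differentiable $\Hq$-almost everywhere.
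\end{corollary}

\begin{proof}
The set $\Gamma$ meets every coset $xwV$, so it is $2\eta$-flat along $W$. Apply Theorem~\ref{thm:flat}, and Proposition~\ref{prop:maps} to each component.
\end{proof}

\section{Proof of Theorem~\ref{thmB}}\label{sec:B}

We localize the mechanism behind the examples of~\cite{JNGV,JNGVnowhere} by means of a lacunary sum over colored nets, as in Assouad's embedding theorem~\cite{As}.

\begin{proof}[Proof of Theorem~\ref{thmB}]
Write $S\setminus S^*$ as an increasing union of compact sets $K_k$, $k\ge1$. For $p\in S\setminus S^*$ there are $j\ge2$ and a unit vector $e_p\in T_pS\cap V_j$ orthogonal to $[T_pS,T_pS]$. Then $\langle e_p,\cdot\rangle$ is a group morphism on $T_pS$, homogeneous of degree $j$. With $\zeta$ as in Section~\ref{sec:A}, put
\[
\phi(z)=\phi_{p,k}(z):=\zeta(\delta_{2^{-k-1}}z)\,e^{\mathrm i\langle e_p,z\rangle}.
\]
For $z,z'\in T_pS$ and $D:=d(z,z')$ we have
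\begin{equation}\label{eq:block}
|\phi(z')-\phi(z)|\le C\min\{1,D^2\}+C2^{-k}D.
\end{equation}

For fixed $k$ and small $r$, the same bound holds on $\Lambda_{p,r}S$ for all $p\in K_k$. Indeed, we may assume that $D\le1$ and $z\in\operatorname{spt}\phi$. Lemma~\ref{lem:flat} gives $w,w'\in T_pS$ with $d(z,w)=o(1)$ and $d(z^{-1}z',w')=o(1)D$, uniformly as $r\to0$. Since $\phi$ is bounded in $C^2$ uniformly in $p$,
\[
\phi(z')-\phi(z)=\phi(zw')-\phi(z)+o(1)D=\phi(ww')-\phi(w)+o(1)D.
\]

Choose such radii $r=\varrho_k$, with $\varrho_{k+1}\le2^{-k}\varrho_k$. Take a maximal $2^k\varrho_k$-separated subset of $K_k$. As $\G$ is doubling, it splits into $\ell_0$ classes, each $2^{k+4}\varrho_k$-separated, with $\ell_0$ independent of $k$ and $S$. Define $u_k:\G\to\mathbb C^{\ell_0}$ by letting each component be the sum of $\varrho_k\,\phi_{p,k}\circ\Lambda_{p,\varrho_k}$ over the points $p$ of one class. These summands have disjoint supports. So $|u_k|\le C\varrho_k$ and, by~\eqref{eq:block},
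\begin{equation}\label{eq:uk}
|u_k(x)-u_k(x')|\le C\min\{\varrho_k,d(x,x')^2/\varrho_k\}+C2^{-k}d(x,x')\qquad\text{on }S.
\end{equation}
It follows that $u:=\sum_ku_k$ is Lipschitz on $S$.

Let $x\in S\setminus S^*$. For large $k$ there is a point $p_k$ of the $k$-th net with $d(x,p_k)\le2^k\varrho_k$. On $T_{p_k}S$, right multiplication by $\pi e_{p_k}$ changes the sign of $e^{\mathrm i\langle e_{p_k},\cdot\rangle}$. If $\varrho_k$ was chosen small enough, independently of $x$, Lemma~\ref{lem:flat} therefore provides $x_k\in S$ with
\[
d\big(\Lambda_{x,\varrho_k}(x_k),\pi e_{p_k}\big)\le1/k,\qquad|u_k(x_k)-u_k(x)|\ge\varrho_k.
\]
Along a subsequence, $\Lambda_{x,\varrho_k}(x_k)$ tends to some $w\in T_xS$ with no component in $V_1$. For fixed $i$, the smoothness of $u_i$ gives $u_i(x_k)-u_i(x)=o(\varrho_k)$. By~\eqref{eq:uk}, the terms with $i>i_0$, $i\ne k$, contribute at most $C2^{-i_0}\varrho_k+o(\varrho_k)$. Hence
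\[
\liminf_k|u(x_k)-u(x)|/\varrho_k\ge1.
\]
Every homogeneous morphism $T_xS\to\R^{2\ell_0}$ vanishes at $w$, so $u$ is not differentiable at $x$. The last assertion of the theorem follows from this and Theorem~\ref{thmA}.
\end{proof}

\section{Proof of Theorem~\ref{thmC}}\label{sec:C}

Let $W$ be stratified. We write $|D^Su|:=\sup\{|D^Su(w)|:\|w\|\le1\}$. Jerison's inequality~\cite{Je} in the Carnot group $W$ provides $C_0\ge2$ such that, for Lipschitz $u$,
\begin{equation}\label{eq:Jerison}
\inf_{c\in\R}\int_{W\cap B(0,2r)}|u-c|\,dw\le Cr\int_{W\cap B(0,C_0r)}|\nabla_Hu|\,dw.
\end{equation}
We first transfer it to flat sets with a small error.

\begin{lemma}\label{lem:almostPI}
There is $C_1$ such that the following holds for each $\epsilon>0$, once $\eta$ is small enough. If $S$ is $\eta$-flat along $W$ in $O$, $x\in S$, $B(x,20C_0r)\subset O$ and $u:S\to\R$ is Lipschitz, then
\[
\fint_{B(x,r)}|u-u_{x,r}|\le C_1r\Big(\fint_{B(x,C_0r)}|D^Su|+\epsilon\Lip u\Big).
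\]
\end{lemma}

\begin{proof}
Normalize $x=0$ and $C_0r=1/2$. Suppose that the inequality fails, for some $\epsilon$, for $\eta_i$-flat sets $S_i$ with $\eta_i\to0$ and functions $u_i$ with $\Lip u_i=1$ and $u_i(0)=0$. Extend the $u_i$ to $1$-Lipschitz functions on $\G$. We may assume that they converge locally uniformly to some $u$.

Apply the construction of Sections~\ref{sec:approx} and~\ref{sec:A} to the $2\eta_i$-flat sets $\{(x,\eta_iu_i(x)):x\in S_i\}\subset\G\times\R$, obtaining $\Sigma_k^i$, $\mu^i$ and $\sA^i$. Fix a unit vector $X\in W_1$. By the proof of Proposition~\ref{prop:maps}, the last coordinate of $\sA^iX$ is $\eta_ig_i$, with $|g_i|\le C|D^{S_i}u_i|$.

For fixed $k$ and large $i$, Lemma~\ref{lem:surfaces}(ii) shows that $\Sigma^i_k$ is a graph in $B(0,1)$, of $C^3$ norm at most $C_k\eta_i$. Along a diagonal subsequence, its last component divided by $\eta_i$ converges in $C^2$ to a function $u^k$. The same lemma at scale $r_k$ gives $|u^k-u|\le Cr_k$ on $W\cap B(0,1/2)$. The last coordinate of $\sA^i_kX$ is the derivative of the last component along the field $Z_X$ of Lemma~\ref{lem:local}; divided by $\eta_i$, it converges to $X^Lu^k$. Dividing~\eqref{eq:tail} by $\eta_i$, we get
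\[
\limsup_i\Big|\int\chi g_i\,d\mu^i-\int_W\chi\,X^Lu^k\,dw\Big|\le C_\chi r_k\qquad\text{for }\chi\in C_c^\infty(B(0,1/2)).
\]
Let $k\to\infty$, take the supremum over $|\chi|\le1$, and sum over a basis of $W_1$:
\[
\int_{W\cap B(0,1/2)}|\nabla_Hu|\,dw\le C\liminf_i\int_{S_i\cap B(0,1/2)}|D^{S_i}u_i|\,d\Hq.
\]
By the upper Ahlfors bound, $\limsup_i\int_{S_i\cap B(0,r)}|u_i-c|\,d\Hq\le C\int_{W\cap B(0,2r)}|u-c|\,dw$ for every $c$. Together with~\eqref{eq:Jerison}, this is a contradiction if $C_1$ is large enough, independently of $\epsilon$.
\end{proof}

We remove the error by an iteration of the kind used by Keith and Zhong~\cite{KZ} and by Eriksson-Bique~\cite{EB}.

\begin{proof}[Proof of Theorem~\ref{thmC}]
By Lemma~\ref{lem:flat}, we may assume that $S$ is $\eta$-flat along $W=T_pS$ in $O$, with $\eta$ as small as we wish. Let $M_t$ be the centered maximal operator on $S$ over radii at most $t$. For a Lipschitz function $v$ and $t=d(x,y)$, Lemma~\ref{lem:almostPI} and a telescoping sum over dyadic balls give
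\begin{equation}\label{eq:telescope}
|v(x)-v(y)|\le Ct\big(M_{2C_0t}|D^Sv|(x)+M_{2C_0t}|D^Sv|(y)+\epsilon\Lip v\big),
\end{equation}
provided that $B(x,Kt)\subset O$, where $K:=100C_0$.

Put $g:=|D^Su|^\gamma$. Call a pair $x,y\in S$ at distance $t>0$ \emph{$\tau$-good} if $B(x,100Kt)\subset O$ and $M_{Kt}g\le\tau^\gamma$ at both points. Let $\Theta(\tau)$ be the supremum of $|u(x)-u(y)|/(\tau t)$ over such pairs, or $0$ if there are none. Clearly $\Theta(\tau)\le\Lip u/\tau$.

Fix a $\tau$-good pair and a large number $b$. The set
\[
F:=\{z\in S\cap B(x,Kt):M_tg(z)\le(b\tau)^\gamma\}
\]
contains $x$ and $y$. For $z_0\in\{x,y\}$ and $r\le Kt/2$ we have
\begin{equation}\label{eq:bad}
\Hq(S\cap B(z_0,r)\setminus F)\le Cb^{-\gamma}r^q.
\end{equation}
Indeed, balls centered in $B(z_0,r)$ with radius in $[r,t]$ have $g$-average at most $C\tau^\gamma$. The smaller balls are handled by the weak $(1,1)$ inequality for $g\mathbf 1_{B(z_0,2r)}$.

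For large $b$, \eqref{eq:bad} shows that every point of $S\cap B(x,Kt/4)$ is within $t/(10K)$ of $F$. By flatness, any two points of $F':=F\cap B(x,3C_0t)$ are then joined in $F$ by at most $C$ steps of length at most $t/K$. Two points of $F$ at distance at most $t/K$ form a $b\tau$-good pair. Hence $u|_{F'}$ has a Lipschitz extension $v$ with $\Lip v\le Cb\tau\Theta(b\tau)$.

At almost every density point of $F'$ we have $D^Sv=D^Su$, and $|D^Sv|\le\Lip v$ almost everywhere. From~\eqref{eq:telescope} and~\eqref{eq:bad} we get $|u(x)-u(y)|\le Ct(\tau+(b^{-\gamma}+\epsilon)\Lip v)$, that is,
\[
\Theta(\tau)\le C+C(b^{1-\gamma}+\epsilon b)\,\Theta(b\tau).
\]
Choose $b$, then $\epsilon$, then $\eta$, so that the coefficient of $\Theta(b\tau)$ is at most $1/2$. Iteration gives $\Theta\le2C$. Therefore, whenever $t=d(x,y)$ and $B(x,100Kt)\subset O$,
\[
|u(x)-u(y)|\le Ct\,\big(M_{Kt}g(x)+M_{Kt}g(y)\big)^{1/\gamma}.
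\]
Average this over $x$ and $y$ in a ball. Since $1/\gamma<1$, the weak $(1,1)$ inequality and Kolmogorov's lemma give the theorem.
\end{proof}

\end{document}
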